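\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\p}[1]{{\mathbb{P}^{#1}}}
\newcommand{\op}[1]{{\mathcal O}_{\mathbb{P}^{#1}}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\calr}{{\mathcal R}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fZ}{{\mathfrak Z}}
\newcommand{\inext}{{\mathcal E}{\it xt}}
\newcommand{\dual}{{\scriptscriptstyle \operatorname{D}}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
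\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{mthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Instanton sheaves of charge 3 and 4]{Moduli spaces of instanton sheaves of charge 3 and 4 by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Jardim, Maican and Tikhomirov that the moduli spaces of rank 2 instanton sheaves of charge 3 and 4 on $\p3$ are connected and have two and four irreducible components, respectively. Every component in charge $n$ has dimension at least $8n-3$, and we show that only three families of rank 0 instanton sheaves are large enough to produce one. The argument uses neither smoothing theorems for instanton sheaves nor the known descriptions of moduli spaces of sheaves on cubic and quartic space curves. It also gives the components of the moduli space of semistable sheaves with Hilbert polynomial $dt$ for $d\le4$.
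\end{abstract}

\maketitle


\section{Introduction}

Instanton bundles on the complex projective space $\p3$ go back to the work of Atiyah, Drinfeld, Hitchin and Manin \cite{ADHM}. Allowing singularities leads to the notion of an \emph{instanton sheaf of charge $n$}, by which we always mean a rank 2 torsion free sheaf $E$ with $c_1(E)=0$, $c_2(E)=n$ and
$$ h^0(E(-1)) = h^1(E(-2)) = h^2(E(-2)) = h^3(E(-3)) = 0. $$
For $n>0$ these sheaves form an open subset $\call(n)$ of the Gieseker--Maruyama moduli space, and the locally free ones form an open subset $\cali(n)\subset\call(n)$.

Jardim, Markushevich and Tikhomirov \cite{JMT1,JMT2} found components of $\call(n)$ which contain no bundles. Jardim, Maican and Tikhomirov \cite{JMaT} then showed that the resulting list is complete for $n\le4$. The purpose of this paper is to give a simpler proof of their theorem.

\begin{mthm} \label{mthm1} ~~
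\begin{itemize}
\item[(i)] The quasi-projective variety $\call(3)$ is connected and has exactly two irreducible components, both of dimension 21.
\item[(ii)] The quasi-projective variety $\call(4)$ is connected and has exactly four irreducible components, of dimensions 29, 29, 29 and 32.
\end{itemize}
\end{mthm}

The proof in \cite{JMaT} goes through the moduli space $\calt(d)$ of semistable sheaves with Hilbert polynomial $dt$. Its components are obtained, by a case analysis in nine claims, from the descriptions of the moduli spaces with Hilbert polynomials $3t+1$ and $4t+1$ \cite{FT,CCM,M} and of Hilbert schemes of quartics \cite{CN}. The quotient $E^{\vee\vee}/E$ is then deformed to a general sheaf in one of these components, and the theorems of \cite{JMT1,JMT2} on smoothability and on the new components finish the argument.

None of these results is used here. Since every component of $\call(n)$ has dimension at least $8n-3$, a family of quotients $E^{\vee\vee}/E$ of degree $d$ can be discarded as soon as its dimension, as a stack, is less than $4d$. Strictly semistable quotients, including the non split extensions that $\calt(d)$ does not distinguish, are then handled by counting parameters. Stable quotients are classified by modifying them at a point and letting the point move. This classification also yields the second theorem of \cite{JMaT}, which is no longer needed for the first.

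\begin{mthm} \label{mthm2}
For $d\le4$ the projective variety $\calt(d)$ is connected. Moreover:
\begin{itemize}
\item[(i)] $\calt(1)$ is irreducible of dimension 4;
\item[(ii)] $\calt(2)$ has two irreducible components, both of dimension 8;
\item[(iii)] $\calt(3)$ has four irreducible components, of dimensions 12, 12, 12 and 13;
\item[(iv)] $\calt(4)$ has eight irreducible components, five of dimension 16, two of dimension 17 and one of dimension 20.
\end{itemize}
\end{mthm}

The components are those of \cite{JMaT}, but four of the dimensions stated there need correction; see Remark \ref{correction}.

Several ideas are borrowed. The stability argument in Lemma \ref{bound} and the modification (\ref{modification}) come from \cite[Theorem 4 and Lemma 16]{JMaT}. The curve defined by a section of a sheaf with $\chi=1$, and the quadrics containing it, are studied in \cite{FT,CCM,M}. The commuting matrices of Section \ref{prelim} are the rank 0 ADHM data of \cite{HaL}. The components other than $\overline{\cali(n)}$ were constructed in \cite{JMT2}, where nodal unions of lines are also used to connect them to $\overline{\cali(n)}$. Comparison with the expected dimension is a familiar way of smoothing an elementary transformation, see for instance \cite{F}.


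\section{Instanton sheaves and acyclic sheaves} \label{prelim}

Apart from general facts on sheaves and their moduli, for which we refer to \cite{HL}, the proof of Main Theorem \ref{mthm1} relies on two results. Both are also used in \cite{JMaT}. The first is classical, see \cite{B1,H,ES,B2} for $n=1,2,3,4$, respectively.

\begin{theorem} \label{bundles}
For $1\le n\le4$, the space $\cali(n)$ is irreducible of dimension $8n-3$.
\end{theorem}

Call a 1-dimensional sheaf $S$ on $\p3$ \emph{acyclic} if $h^0(S)=h^1(S)=0$; in other words, $S(2)$ is a rank 0 instanton sheaf. The \emph{degree} of a 1-dimensional sheaf is the leading coefficient of its Hilbert polynomial. The second result combines \cite[Theorem 3]{J} and \cite[Main Theorem]{GJ}.

\begin{theorem} \label{structure}
An instanton sheaf $E$ of charge $n$ is the cohomology of a monad
\begin{equation} \label{monad}
0 \to n\cdot\op3(-1) \to (2n+2)\cdot\op3 \to n\cdot\op3(1) \to 0 .
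\end{equation}
Moreover, $E^{\vee\vee}\simeq E^\vee$ is a locally free instanton sheaf, possibly trivial. If $E$ is not locally free, then
$$ S_E:=(E^{\vee\vee}/E)(-2) $$
is an acyclic sheaf of degree $n-c_2(E^{\vee\vee})$.
\end{theorem}

Conversely, let $F$ be a locally free instanton sheaf of charge $c\ge0$, and let $S$ be acyclic of degree $d$. The cohomology sequence shows that the kernel of any epimorphism $F\onto S(2)$ is an instanton sheaf of charge $c+d$.

\begin{lemma} \label{bound}
Instanton sheaves of charge $n>0$ are stable, and every irreducible component of $\call(n)$ has dimension at least $8n-3$.
\end{lemma}

\begin{proof}
Let $I_D(k)$, with $\dim D\le1$ and $k\le0$, be a rank 1 torsion free quotient of $E$. As $h^0(E^\vee(-1))=0$, we have $k=0$, and the kernel is an ideal sheaf $I_C$ with $\dim C\le1$. From $h^2(E(-2))=h^3(I_C(-2))=0$ we get $h^1(\calo_D(-2))=h^2(I_D(-2))=0$. Hence $D$ contains no integral curve $\Gamma$, because $\chi(\calo_\Gamma(-2))<0$. So $D$ is finite, and for $t\gg0$
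$$ \chi(I_D(t))>\chi(\op3(t))-\tfrac n2(t+2)=\tfrac12\chi(E(t)). $$
Thus $E$ is stable. In particular $\hom(E,E)=1$ and $\ext^3(E,E)=\hom(E,E(-4))=0$. By deformation theory \cite[Section 4.5]{HL} and Riemann--Roch,
\[
\dim_{[E]}\call(n)\ge\ext^1(E,E)-\ext^2(E,E)=1-\chi(E,E)=8n-3. \qedhere
\]
\end{proof}

Subsheaves of an acyclic sheaf $S$ have no sections. It follows that $S$ is semistable, and that its Jordan--H\"older factors are acyclic. Choose coordinates $x,y,z,w$ such that the line $\{z=w=0\}$ misses $\Supp S$, and set $V:=\langle z,w\rangle$. The direct image of $S$ under the projection $(z:w)$ to $\p1$ has no cohomology, so it is $d\cdot\op1(-1)$, where $d=\deg S$. Therefore
\begin{equation} \label{regular}
S(1) \text{ is globally generated, and } h^1(S(j))=0 \text{ for } j\ge0 .
\end{equation}
Furthermore $\bigoplus_j H^0(S(j+1))=\CC[z,w]^d$, and $x,y$ act on this module by commuting $d\times d$ matrices $A,B$ with entries in $V$. Every such pair $(A,B)$ defines an acyclic sheaf, and isomorphisms are given by conjugation by $GL_d$.

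We will also use the dual $G^\dual:=\inext^2(G,\omega_{\p3})$ of a pure 1-dimensional sheaf $G$, see \cite[Section 1.1]{HL}. Such a sheaf has a locally free resolution of length 2, whose dual resolves $G^\dual$. Hence $G\mapsto G^\dual$ is an exact involution, compatible with flat families. It preserves annihilators and support cycles, and $h^i(G^\dual)=h^{1-i}(G)$.


\section{Strata of the moduli space of instanton sheaves} \label{strata}

Let $\fZ_d$ be the stack of acyclic sheaves of degree $d$. It is an open substack of the stack of semistable sheaves with Hilbert polynomial $dt$. Dimensions in $\fZ_d$ are always taken in the sense of stacks. Thus a family of stable sheaves with $m$ moduli has dimension $m-1$, and the extensions of a fixed sheaf $S''$ by a fixed sheaf $S'$ form a stack of dimension $\ext^1(S'',S')-\hom(S'',S')$.

For a locally closed substack $\fX\subset\fZ_d$, set
$$ \calc_n(\fX):=\{[E]\in\call(n) ~|~ S_E\in\fX\}. $$

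\begin{proposition} \label{count}
Let $1\le d\le n\le4$.
\begin{itemize}
\item[(i)] If $\fX\subset\fZ_d$ is irreducible and $\calc_n(\fX)\ne\emptyset$, then $\calc_n(\fX)$ is an irreducible constructible set, and
$$ \dim\calc_n(\fX)=8n-3+(\dim\fX-4d). $$
For general $[E]\in\calc_n(\fX)$, the sheaf $S_E$ is general in $\fX$.
\item[(ii)] Suppose that $n-d\le1$, and that the fibers of $S\in\fZ_d$ have dimension at most 2, with equality at only finitely many points. Then $S\simeq S_E$ for some $[E]\in\call(n)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F\simeq F^\vee$ be a locally free instanton sheaf of charge $c=n-d$, and let $K$ be the kernel of the epimorphism in its monad (\ref{monad}). By Cramer's rule, $K(c)$ is generated by vectors of $c\times c$ minors. Hence $F(c)$ is globally generated.

(i) We claim that $h^1(F^\vee\otimes S(2))=0$ whenever $S\in\fZ_d$ and there is an epimorphism $\varphi:F\onto S(2)$. If $c\le2$, then $F\otimes S(2)$ is a quotient of a sum of copies of $S(2-c)$, and the claim follows from (\ref{regular}). If $c=3$, then $S(2)=\calo_\ell(1)$ for a line $\ell$. In this case $\varphi$ makes $F|_\ell$ an extension of $\calo_\ell(1)$ by $\calo_\ell(-1)$, and the claim follows again.

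The stack $\fI_c$ of the bundles $F$ is irreducible of dimension $8c-4$. For $c>0$ this is Theorem \ref{bundles}, and for $c=0$ the only bundle is $2\cdot\op3$, with automorphism group $GL_2$. Over the open substack of $\fI_c\times\fX$ where $h^1(F^\vee\otimes S(2))=0$, the spaces $\Hom(F,S(2))$ form a vector bundle of rank $4d$. By the claim, the triples $(F,S,\varphi)$ with $\varphi$ surjective form an open substack of this bundle. It is irreducible of dimension $8c-4+\dim\fX+4d$, and it dominates $\fX$.

The map $(F,S,\varphi)\mapsto[\ker\varphi]$ is a bijection from isomorphism classes of triples onto $\calc_n(\fX)$. A triple has the same automorphism group as its kernel, namely $\CC^*$. Adding 1 to the above dimension gives the formula.

(ii) The sheaf $F^\vee\otimes S(2)\simeq F(1)\otimes S(1)$ is globally generated. So the maps $F\to S(2)$ which are not surjective at a given point have codimension 2 if the fiber of $S$ there has dimension 1, and codimension 1 if it has dimension 2. A general map is therefore surjective everywhere.
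\end{proof}

To compare the closures of these strata, let $\gamma(E)$ denote the support of $S_E$, regarded as an effective 1-cycle. It is zero when $E$ is locally free.

\begin{lemma} \label{cycles}
Let $\{E_u\}$ be a flat family of instanton sheaves over a smooth pointed curve $(U,0)$. Then $\gamma(E_0)\ge\lim_{u\to0}\gamma(E_u)$.
\end{lemma}

\begin{proof}
By (\ref{monad}), each $E_u$ has homological dimension at most 1. So the family has a locally free resolution $0\to\mathbf K_1\to\mathbf K_0$ which restricts to a resolution of each $E_u$. The cokernel $\mathbf G$ of $\mathbf K_0^\vee\to\mathbf K_1^\vee$ has fibers
$$ \mathbf G_u=\inext^1(E_u,\op3)\simeq\inext^2(S_{E_u}(2),\op3), $$
with support cycles $\gamma(E_u)$. The quotient of $\mathbf G$ by its $\calo_U$-torsion is flat over $U$. It has the same general fiber as $\mathbf G$, and its fiber at $0$ is a quotient of $\mathbf G_0$.
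\end{proof}


\section{Sheaves of dimension one and degree at most four} \label{1d}

A sheaf is \emph{planar} if it is annihilated by a nonzero linear form. For $d\ge3$, let $\fP_d\subset\fZ_d$ be the closed substack of planar sheaves. Sheaves on the plane $\{y=0\}$ correspond to pairs $(A,0)$ with $A$ arbitrary, so $\fP_d$ is irreducible of dimension $3+2d^2-d^2$. Its general member is a line bundle on a smooth plane curve, since this condition is open and every smooth curve carries acyclic line bundles.

Let $\fE\subset\fZ_4$ be the closure of the family of nontrivial degree 0 line bundles on smooth elliptic quartics. These curves are parametrized by an open subset of the 16-dimensional Grassmannian of pencils of quadrics, so $\fE$ is irreducible. We have
\begin{equation} \label{dims}
\dim\fP_3=12, \qquad \dim\fE=16, \qquad \dim\fP_4=19.
\end{equation}

\begin{remark} \label{line bundles} \rm
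Let $C$ be any complete intersection of two quadrics. Then $C$ is a limit of smooth elliptic quartics, and line bundles deform along with $C$ because $H^2(\calo_C)=0$. Hence every line bundle on $C$ with $\chi=0$ is a limit of degree 0 line bundles on smooth elliptic quartics.
\end{remark}


\subsection{Stable sheaves}

\begin{proposition} \label{stable}
Let $S$ be a stable sheaf on $\p3$ with Hilbert polynomial $dt$, where $d\le4$. Then one of the following holds:
\begin{itemize}
\item[(a)] $S\simeq\calo_C(-\mathrm{pt})$ for a smooth rational curve $C$ of degree $d$;
\item[(b)] $d\ge3$ and $S$ is planar;
\item[(c)] $d=4$ and $S$ is a limit of degree 0 line bundles on smooth elliptic quartics.
\end{itemize}
\end{proposition}

\begin{proof}
Let $C$ be the curve defined by the annihilator of $S$. Since $S$ has depth 1 at each closed point $p\in C$, we can choose a non split extension
\begin{equation} \label{modification}
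0\to S\to G_p\to\CC_p\to0 .
\end{equation}
The sheaf $G_p$ is pure, as a nonzero finite subsheaf would split (\ref{modification}). Its annihilator is $I_C$, since $I_CG_p$ is supported at $p$. Every proper subsheaf $T\subset G_p$ has $\chi(T)\le0$: either $T\subset S$, or $T\cap S$ is a nonzero proper subsheaf of $S$ and $\chi(T)=\chi(T\cap S)+1$.

Suppose first that $G_p\simeq\calo_C$ for every $p$. Then $S$ is isomorphic to the ideal $I_{p/C}$ for every $p$. So $S$ is invertible on each $C\setminus\{p\}$, hence on $C$. All the ideals $I_{p/C}$ are therefore invertible, which means that $C$ is smooth. It is connected because $S$ is stable, and $\chi(\calo_C)=1$. This is case (a).

Now let $p$ be a point with $G_p\not\simeq\calo_C$. As $\chi(G_p)=1$, the sheaf $G_p$ has nonzero sections. Choose one which generates a subsheaf $\calo_D\subset G_p$ of least degree $m$. This subsheaf is proper, so $\chi(\calo_D)\le0$.

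\medskip

\noindent\emph{Claim 1.} Either $m=3$ and $D$ is planar, or $m=4$ and $D$ lies on two linearly independent quadrics.

\medskip

By minimality and purity, every nonzero element of $H^0(\calo_D)$ acts injectively on $\calo_D$, so $H^0(\calo_D)=\CC$. The direct image of $\calo_D$ under a general linear projection to $\p1$ is therefore
$$ \op1\oplus\op1(-k_1)\oplus\dots\oplus\op1(-k_{m-1}), \qquad k_i\ge1, $$
and some $k_i\ge2$ because $\chi(\calo_D)\le0$. Hence $m\ge2$ and $h^0(\calo_D(1))\le m$. For $m=2$ this would place $D$ inside a line, which is absurd. For $m=3$ it places $D$ in a plane. For $m=4$ we have $h^0(\calo_D(2))\le3+2+2+1=8$, while $h^0(\op3(2))=10$. This proves Claim 1, and shows that $d\ge3$.

\medskip

\noindent\emph{Claim 2.} If $h$ is a linear form and the image $hS$ of $h:S\to S(1)$ is an $\calo_\ell$-module for some line $\ell$, then $hS=0$.

\medskip

Otherwise the pure sheaf $hS$ has a direct summand $\calo_\ell(a)$. Then $\calo_\ell(a)$ is a quotient of $S$ and $\calo_\ell(a-1)$ is a subsheaf of $S$. Stability gives $-1<a<0$, which proves Claim 2.

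Assume that $S$ is not planar; we must prove (c). If $m=3$ and $D\subset\{h=0\}$, then $hG_p$ is a quotient of $G_p/\calo_D$. So $hS$ has degree at most 1, and Claim 2 makes $S$ planar. Thus $m=d=4$. Then $I_DG_p$ is finite, hence zero, and $D=C$. If the two quadrics of Claim 1 were of the form $hl_1,hl_2$, then Claim 2 for $\ell=\{l_1=l_2=0\}$ would again make $S$ planar. So they cut out a Cohen--Macaulay curve of degree 4, which contains $C$ and therefore equals $C$. In particular $\omega_C\simeq\calo_C$ and $\chi(\calo_C)=0$.

It follows that $G_p\not\simeq\calo_C$ for \emph{every} $p\in C$, so the above applies to all points. For each $p$ we obtain a point $q$ and an exact sequence
\begin{equation} \label{pq}
0\to\calo_C\to G_p\to\CC_q\to0 .
\end{equation}
If $q=p$ for all $p$, then $S$ is invertible on each $C\setminus\{p\}$, hence on $C$, and (c) holds by Remark \ref{line bundles}.

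Otherwise fix $p$ with $q\ne p$. Dualizing (\ref{pq}) gives $G_p\simeq(I_{q/C})^\dual$. Deform $C=C_0$ to smooth intersections $C_u$ of two quadrics through $p$ and $q$. The sheaves $(I_{q/C_u})^\dual$ form a flat family, which agrees with $\omega_{C_u}\simeq\calo_{C_u}$ near $p$. The kernels of evaluation at $p$ then form a flat family with special member $S$ and general member $\calo_{C_u}(q-p)$.
\end{proof}

Smooth rational curves of degree $d$ form an irreducible family with $4d$ moduli, so the sheaves of type (a) form a family of dimension $4d-1$ in $\fZ_d$.


\subsection{Strictly semistable sheaves}

\begin{proposition} \label{semistable}
The strictly semistable locus has dimension at most 6 in $\fZ_2$, at most 10 in $\fZ_3$, and at most 15 in $\fZ_4\setminus\fP_4$.
\end{proposition}

\begin{proof}
Let $S$ be strictly semistable. Either it has two Jordan--H\"older factors of degree 2, or the first or last factor of a Jordan--H\"older filtration has degree 1. Duality reverses the filtration, so in the latter case it suffices to count extensions
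\begin{equation} \label{add line}
0\to S'\to S\to\calo_\ell(-1)\to0, \qquad S'\in\fZ_k,\quad k\le3,
\end{equation}
where $\ell$ is a line. In coordinates with $\ell=\{x=y=0\}$, the matrices of $S$ are
$$ A=\begin{pmatrix}A'&a\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}B'&b\\0&0\end{pmatrix}, $$
where $A',B'$ are the matrices of $S'$ and $(a,b)$ lies in the kernel of
$$ \delta:V^k\oplus V^k\to(\Sym^2V)^k, \qquad \delta(a,b)=A'b-B'a. $$
They are taken modulo the block triangular group, of dimension $k^2+k+1$.

Note that $\delta$ is the map $H^0(S'(2))^{\oplus2}\to H^0(S'(3))$ given by $(a,b)\mapsto xb-ya$. So $e:=\dim\operatorname{coker}\delta$ depends only on $S'$ and $\ell$, and $\dim\ker\delta=k+e$. For fixed $S'$, an $m$-dimensional family of lines with a given value of $e$ therefore adds
$$ m+(k+e)-(k+1)=m+e-1 $$
to the dimension.

\medskip

\noindent\emph{Lines not contained in $\Supp S'$.} We may assume that the plane $H=\{y=0\}$ contains no component of $\Supp S'$. By (\ref{regular}), reduction modulo $y$ identifies $\operatorname{coker}\delta$ with the cokernel of $x$ on the sheaf $S'|_H$, which has length $k$. Thus
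$$ e=\operatorname{length}(S'|_\ell)\le k. $$
Lines missing $\Supp S'$ add 3, and lines meeting it add at most $3+k-1=k+2$. If $S'$ is a line bundle on a smooth conic or twisted cubic, then $e\le2$ because the curve is cut out by quadrics, and $e=2$ only on the 2-dimensional family of chords. In that case at most 3 is added.

\medskip

\noindent\emph{Lines contained in $\Supp S'$.} There are finitely many, so they also add at most $k+2$, unless $e\ge k+4$, that is, $\operatorname{rank}\delta\le2k-4$. We count these exceptions directly. The image of $\delta$ is $zW+wW$, where $W\subset V^k$ is spanned by the columns of $A'$ and $B'$. If $W\ne0$, then $zW\ne wW$, so $\operatorname{rank}\delta>\dim W$. Hence either $k=2$ and $A'=B'=0$, or $k=3$ and the coefficients of $A',B'$ form a $6\times6$ matrix of rank at most 1. Adding the parameters for $\ell$, $(A',B')$ and $(a,b)$, and subtracting the dimension of the group, we find that the exceptions have dimension at most
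$$ 4+0+8-7=5 \quad (k=2), \qquad 4+11+12-13=14 \quad (k=3). $$

We now apply these estimates, starting from $\dim\fZ_1=3$ and using Proposition \ref{stable} when $S'$ is stable. The extensions (\ref{add line}) have dimension at most
$$ \begin{array}{ll}
3+3=6 & \text{in degree 2},\\
\max\{7+3,\ 6+4,\ 5\}=10 & \text{in degree 3},\\
\max\{11+3,\ 10+5,\ 14\}=15 & \text{in degree 4, if $S'$ is not planar}.
\end{array} $$
In each maximum the entries correspond to stable $S'$, strictly semistable $S'$, and the exceptions. Two cases of degree 4 remain.

\medskip

\noindent\emph{A planar sheaf of degree 3 and a line.} The plane of $S'$ does not contain the line $\{z=w=0\}$, since this line misses $\Supp S'$. After a change of $x,y$ depending on one parameter, the plane is $\{y=\beta\}$ with $\beta\in V$. Then $B'=\beta\cdot\mathrm{Id}$, and the only equation is
$$ A'b=\beta a . $$
As $S$ is not planar, $(\beta,b)\in V^4$ is nonzero. For fixed $(\beta,b)$ the equation is linear in the 24 coefficients of $(A',a)$. If $\beta$ and the entries of $b$ span $V$, then each of the three rows imposes 3 conditions. Otherwise each row imposes 2 conditions, and $(\beta,b)$ lies in a 5-dimensional subset of $V^4$. So the solutions have dimension at most $\max\{8+24-9,\ 5+24-6\}=23$, and the sheaves $S$ have dimension at most $4+1+23-13=15$.

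\medskip

\noindent\emph{Two conics.} By Proposition \ref{stable}, $S$ is an extension of $S_2$ by $S_1$, where $S_i=\calo_{C_i}(-\mathrm{pt})$ for smooth conics $C_i$. Since $\chi(S_2,S_1)=0$ and $\Ext^3(S_2,S_1)=\Hom(S_1,S_2(-4))^*=0$, the extensions of a fixed pair have dimension
$$ e:=\ext^1(S_2,S_1)-\hom(S_2,S_1)=\ext^2(S_2,S_1). $$
If $C_1=C_2$, then $e=h^0(N_{C_1/\p3})-1=7$. If $C_1\ne C_2$, then all the sheaves $\inext^i(S_2,S_1)$ are finite, so $e$ is the length of $\inext^2(S_2,S_1)\simeq\inext^2(S_2,\op3)\otimes S_1$, which is the length of $C_1\cap C_2$. An $m$-dimensional family of pairs of conics gives dimension at most $m-2+e$, and the possibilities are as follows.
$$ \begin{array}{c|cccc}
 & \text{disjoint} & \text{meeting, not coplanar} & \text{coplanar, distinct} & \text{equal}\\ \hline
m & 16 & \le15 & 13 & 8\\
e & 0 & \le2 & 4 & 7
\end{array} $$
In every case $m-2+e\le15$.
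\end{proof}

Propositions \ref{stable} and \ref{semistable} together give the fact that we need.

\begin{corollary} \label{small}
For $d\le4$, the sheaves in $\fZ_d$ which belong to none of $\fP_3$, $\fE$, $\fP_4$ form a substack of dimension less than $4d$.
\end{corollary}


\subsection{Components and connectedness of $\calt(d)$}

Let $\calr_d$ (for $d\le4$), $\calp_d$ (for $d=3,4$) and $\cale_4$ be the closures in $\calt(d)$ of the sets of line bundles on smooth rational curves, smooth plane curves and smooth elliptic quartics, respectively. These seven varieties are irreducible, with $\dim\calr_d=4d$, $\dim\calp_d=d^2+4$ and $\dim\cale_4=17$.

\begin{proof}[Proof of Main Theorem \ref{mthm2}]
The moduli space of semistable sheaves on $\p2$ with Hilbert polynomial $dt$ is irreducible \cite[Theorem 1.1]{LeP}, so $\calp_d$ contains all planar sheaves. By Proposition \ref{stable}, every stable point lies in one of the seven varieties. Hence $\calt(d)$ is covered by the irreducible closed sets $X_1+\dots+X_r$ of classes $[S_1\oplus\dots\oplus S_r]$ with $[S_i]\in X_i$, where each $X_i$ is one of the seven. Direct sum is finite-to-one, so the dimensions add. The list is:
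$$ \begin{array}{ll}
d=1: & \calr_1;\\
d=2: & \calr_2,\ 2\calr_1;\\
d=3: & \calr_3,\ \calr_2+\calr_1,\ 3\calr_1,\ \calp_3;\\
d=4: & \calr_4,\ \calr_3+\calr_1,\ 2\calr_2,\ \calr_2+2\calr_1,\ 4\calr_1,\ \calp_3+\calr_1,\ \cale_4,\ \calp_4.
\end{array} $$

A general point of one of these sets is represented by a unique sheaf, a line bundle on a disjoint union of smooth curves. Any small deformation of this sheaf is again a line bundle on a disjoint union of smooth curves, with the same degrees and genera. These numbers distinguish the sets in the list, so none is contained in another.

Finally, each of the sets is invariant under $PGL_4$ and contains an acyclic sheaf, with matrices $(A,B)$, say. It then contains the sheaves given by $(\lambda A,\lambda B)$ for $\lambda\ne0$, and their limit $d\cdot\calo_\ell(-1)$ at $\lambda=0$. By invariance this holds for every line $\ell$, so all the components have a common point.
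\end{proof}

\begin{remark} \label{correction} \rm
The dimensions of $\calr_1$, $\calr_3$, $\calr_3+\calr_1$ and $\cale_4$ appear as 5, 13, 17 and 18 in Main Theorem 2 and Propositions 19 and 20 of the arXiv version of \cite{JMaT}. The correct values are 4, 12, 16 and 17. Indeed, a smooth rational curve carries exactly one line bundle with $\chi=0$, and an elliptic quartic, which has 16 moduli, carries a 1-dimensional family of them.
\end{remark}


\section{Components and connectedness of $\call(3)$ and $\call(4)$}

We now prove Main Theorem \ref{mthm1}. Let $n=3$ or $4$; all closures of strata are taken in $\call(n)$. This space is quasi-projective, being open in the Gieseker--Maruyama moduli space.

\medskip

\noindent\textbf{Components.} By Theorem \ref{bundles}, Proposition \ref{count} and (\ref{dims}), the following sets are nonempty and irreducible.
\begin{itemize}
\item[(I)] $\overline{\cali(n)}$, of dimension $8n-3$. Its general member has $\gamma(E)=0$.
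\item[(II)] $\overline{\calc_n(\fP_3)}$, of dimension $8n-3$. For its general member, $\gamma(E)$ is a smooth plane cubic.
\item[(III)] For $n=4$ only, $\overline{\calc_4(\fE)}$, of dimension 29. For its general member, $\gamma(E)$ is a smooth elliptic quartic.
\item[(IV)] For $n=4$ only, $\overline{\calc_4(\fP_4)}$, of dimension 32. For its general member, $\gamma(E)$ is a smooth plane quartic.
\end{itemize}
By Corollary \ref{small} and Proposition \ref{count}(i), the complement of their union has dimension less than $8n-3$. It is open in $\call(n)$, so it is empty by Lemma \ref{bound}.

The sets (I), (II) and (III) have the same dimension and different general members, so none contains another. By Lemma \ref{cycles}, $\gamma(E)$ is a planar cycle of degree 4 for every member of (IV), so (IV) contains none of them either. Hence the listed sets are exactly the irreducible components of $\call(n)$.

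\medskip

\noindent\textbf{Connectedness.} Let $\fX\subset\fZ_d$ be one of $\fP_3$, $\fE$, $\fP_4$, with $d\le n$. We show that $\calc_n(\fX)$ meets $\overline{\cali(n)}$.

First, $\fX$ contains a sheaf
$$ S_0=\calo_{\ell_1}(-1)\oplus\dots\oplus\calo_{\ell_d}(-1), $$
where the lines are distinct and no three are concurrent. For $\fP_d$, take general lines in a plane. For $\fE$, take the sides of the quadrilateral $\{xy=zw=0\}$ in cyclic order, and let $N$ be a line bundle on this curve of degrees $-1,0,0,1$ on $\ell_1,\dots,\ell_4$. Restriction to the curves $\ell_1\cup\dots\cup\ell_i$ gives a filtration of $N$ with factors $\calo_{\ell_i}(-1)$. So $N$ is acyclic, and $N\in\fE$ by Remark \ref{line bundles}. As $N$ specializes to its associated graded sheaf, $S_0\in\fE$ too.

By Proposition \ref{count}(ii), there is a point $[E_0]\in\calc_n(\fX)$ with $S_{E_0}\simeq S_0$. Let $\fD\subset\fZ_d$ be the closure of the irreducible family of all direct sums of $d$ sheaves of the form $\calo_\ell(-1)$. Then $[E_0]$ also lies in $\calc_n(\fD)$. By Proposition \ref{count}(i) this set is irreducible, and for its general member $\gamma(E)$ consists of $d$ disjoint lines.

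On the other hand, by Lemma \ref{cycles}, the cycle of every member of (II), (III) or (IV) contains a connected cycle of degree at least 3. The general member of $\calc_n(\fD)$ must therefore lie in (I). Hence $\calc_n(\fD)\subset\overline{\cali(n)}$, and $[E_0]\in\calc_n(\fX)\cap\overline{\cali(n)}$.

Thus every component meets $\overline{\cali(n)}$, so $\call(n)$ is connected. This proves Main Theorem \ref{mthm1}. \qed


\end{document}
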